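\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{latexsym}

\title{A short proof of stability in the Logarithmic Minkowski problem under hyperplane symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}

\begin{document}

\maketitle

\begin{abstract}
The stability theorem of B\"or\"oczky and De for the Logarithmic Minkowski problem with Coxeter symmetry is derived directly from the classical Brunn-Minkowski and Pr\'ekopa-Leindler inequalities, and its exponent is improved from $\frac1{95n}$ to $\frac1{2n+2}$.
\end{abstract}

\section{Introduction}

Minkowski type problems ask how to recover a convex body from a measure on the sphere (see Schneider \cite{Sch14}). Within the $L_p$ family of these problems introduced by Lutwak \cite{Lut93}, the classical case is $p=1$, where the dependence of the solution on the data was estimated by Hug, Schneider \cite{HuS02}, and with the optimal exponent by B\"or\"oczky, Machado, Ramos \cite{BMR}. This note concerns the logarithmic case $p=0$, which goes back to Firey \cite{Fir74}.

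Let $n\geq 2$, and let $K$ be a convex body in $\R^n$ with $o\in{\rm int}\,K$. We denote its volume, support function and surface area measure by $V(K)$, $h_K$ and $S_K$. The cone volume measure $dV_K=\frac1n\,h_K\,dS_K$ on $S^{n-1}$ has total mass $V(K)$. By an Alexandrov solution of the Logarithmic Minkowski problem
\begin{equation}
\label{Monge}
h\det(\nabla^2 h+h\,{\rm Id})\,d{\cal H}^{n-1}=n\,d\mu
\end{equation}
on $S^{n-1}$, we mean the support function $h=h_K$ of such a body with $V_K=\mu$.

For even $\mu$, existence was settled by B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ13}. Uniqueness is governed by the Logarithmic Minkowski inequality conjectured in \cite{BLYZ12}. Recent preprints prove this inequality for origin symmetric bodies (OpenAI \cite{OAI}) and for centered bodies (Liu, Sun, Xiong \cite{LSX}); they are not used here. Earlier, Saroglou \cite{Sar15} treated unconditional bodies, and B\"or\"oczky, Kalantzopoulos \cite{BoK} treated bodies invariant under a Coxeter group; namely, under a possibly infinite group $G\subset O(n)$ generated by reflections, which we always assume to fix no non-zero vector. A linear subspace is called proper if it differs from $\{o\}$ and $\R^n$.

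\begin{theo}[B\"or\"oczky, Kalantzopoulos]
\label{existence}
Let $G\subset O(n)$ be a Coxeter group fixing no non-zero vector. If a $G$ invariant Borel probability measure $\mu$ on $S^{n-1}$ satisfies $\mu(L\cap S^{n-1})<\frac{{\rm dim}\,L}{n}$ for all proper $G$ invariant subspaces $L$, then \eqref{Monge} has exactly one $G$ invariant Alexandrov solution.
\end{theo}

B\"or\"oczky, De \cite{BoD} showed that this solution is a H\"older continuous function of $\mu$. To state the result, let $\Psi(A,\delta)$ be the set of points of $S^{n-1}$ at Euclidean distance at most $\delta$ from a compact $A\subset S^{n-1}$. The Wasserstein distance $d_W(\mu_1,\mu_2)$ of two probability measures is the supremum of $\int f\,d\mu_1-\int f\,d\mu_2$ over all $f:S^{n-1}\to\R$ that are $1$-Lipschitz for the Euclidean distance.

\begin{theo}
\label{main}
Let $G\subset O(n)$ be a Coxeter group fixing no non-zero vector, and let $\delta,\tau\in(0,\frac12)$. Suppose that $\mu=\mu_1$ and $\mu=\mu_2$ are $G$ invariant Borel probability measures on $S^{n-1}$ such that
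\begin{equation}
\label{cond}
\mu\big(\Psi(L\cap S^{n-1},\delta)\big)\leq (1-\tau)\cdot\frac{{\rm dim}\,L}{n}
\end{equation}
for all proper $G$ invariant subspaces $L$. Then the corresponding $G$ invariant Alexandrov solutions $h_1,h_2$ of \eqref{Monge} satisfy
\begin{gather}
\label{main-stab}
\|h_1-h_2\|_\infty\leq \gamma_0\cdot d_W(\mu_1,\mu_2)^{\frac1{2n+2}},\\
\label{main-radii}
r_0\leq h_1,h_2\leq R_0
\end{gather}
with the following constants, where $c>1$ is absolute:
\begin{itemize}
\item if $G$ is irreducible (so that \eqref{cond} is void), then $R_0=n$, $r_0=\frac1e$ and $\gamma_0=74n^6$;
\item if $G$ is reducible, then
$R_0=\left(\frac{n^6}{\delta}\right)^{\frac1{\tau}}$,
$r_0=\frac{n^{\frac{n}2}}{5^n}\left(\frac{\delta}{n^6}\right)^{\frac{n-1}{\tau}}$ and
$\gamma_0=\frac{c^{n}}{\tau}\cdot \delta^{\frac{-3n}{\tau}}n^{\frac{12n}{\tau}}$.
\end{itemize}
\end{theo}

Theorem~1.2 of \cite{BoD} is the same statement with exponent $\frac1{95n}$, and with $\gamma_0=c^n$ in the irreducible case. It follows from Theorem~\ref{main} because $d_W\leq 2$. Theorem~\ref{existence} only serves to provide the solutions, and plays no role in the proof.

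The order $\frac1n$ of the exponent is correct, as the truncated cube considered in \cite{BoD} shows. Removing corner simplices of small edge length $s$ from $[-\frac12,\frac12]^n$ and restoring the volume by a dilation changes the support function by an amount of order $s$, and the cone volume measure by $O(s^{n-1})$. Thus the exponent cannot exceed $\frac1{n-1}$.

The proof in \cite{BoD}, which is the only earlier one we are aware of, relies on the description in B\"or\"oczky, De \cite{BoD-BM} of almost extremal pairs in the Logarithmic Minkowski inequality as approximate direct sums. That description depends on the stability of the Pr\'ekopa-Leindler inequality in $\R^n$ \cite{BoD-PL}, which in turn builds on Ball, B\"or\"oczky \cite{BaB10} and Figalli, Maggi, Pratelli \cite{FMP10}. Stronger forms of Pr\'ekopa-Leindler stability are now available (see Figalli, Ramos \cite{FiR}, Figalli, van Hintum, Tiba \cite{FHT} and Machado, Ramos \cite{MaR}), but inserting them leaves the rest of this chain in place.

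Our argument uses no stability theorem and no approximation by direct sums. In logarithmic coordinates on a Weyl chamber, the two bodies become convex sets $X$ and $Y$. The support function of $X$, measured from the barycenter, is a one-dimensional integral involving the quantiles of a marginal. Comparing these integrals shows that $Y$ is uniformly close to a translate $X+a$. The defect in a single application of Jensen's inequality then bounds $a$ by way of \eqref{cond}.

Several ideas are borrowed. Logarithmic coordinates were used for unconditional bodies by Bollob\'as, Leader \cite{BoL95} and Cordero-Erausquin, Fradelizi, Maurey \cite{CFM04}, and the passage to a Weyl chamber is from Barthe, Fradelizi \cite{BaF13} and \cite{BoK}. Finding a diagonal map first and restricting it afterwards is how Saroglou \cite{Sar15} handles the equality case. The comparison of quantiles adapts the Kneser-S\"uss proof of the Brunn-Minkowski theorem (see \cite[Section~7.1]{Sch14}), which was made quantitative by Groemer \cite{Gro88}. For the Pr\'ekopa-Leindler deficit, one-dimensional transport and marginals appear in \cite{BaB10} and in Bucur, Fragal\`a \cite{BuF14}. Finally, the bound on the deficit in terms of $d_W$ and the plan for proving \eqref{main-radii} are those of \cite{BoD}, the summation by parts going back to \cite{BLYZ13}.

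The paper is organized as follows. Section~\ref{secchamber} introduces the Weyl chamber, and Section~\ref{seclogM} finds the translation $a$. Section~\ref{secradii} verifies \eqref{main-radii}, and Section~\ref{secproof} bounds $a$ and completes the proof of Theorem~\ref{main}.

\section{The cone volume measure on a Weyl chamber}
\label{secchamber}

We write $B^n$ for the Euclidean unit ball, and $v|L$ for the orthogonal projection of $v$ to a subspace $L$. Invariance always refers to $G$. An invariant convex body has its centroid at $o$, and hence contains $o$ in its interior.

Let $\R^n=L_1\oplus\ldots\oplus L_m$ be an orthogonal decomposition into irreducible subspaces. A subspace invariant under a reflection either contains the normal of the mirror or is orthogonal to it. Therefore the invariant subspaces are the sums of some of the $L_j$, and $G=G_1\times\ldots\times G_m$ for irreducible reflection groups $G_j\subset O(L_j)$. According to Eaton, Perlman \cite{EaP77}, an infinite irreducible reflection group is dense in the orthogonal group. If $G_j$ is infinite, then we replace it by the symmetry group of a regular simplex in $L_j$ centered at $o$. Invariant bodies remain invariant, and the invariant subspaces do not change. Thus from now on, {\it $G$ is finite}.

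We use the following standard facts (see Humphreys \cite[Chapter~1]{Hum90}). A closed Weyl chamber $W$ of $G$ is the positive hull of a basis $w_1,\ldots,w_n$ of unit vectors, each lying in some $L_j$. The reflections through the walls of $W$ belong to $G$, the $|G|$ images of $W$ tile $\R^n$, and each orbit meets $W$ exactly once. It follows that
\begin{equation}
\label{chamber}
\langle gy,v\rangle\leq\langle y,v\rangle\mbox{ \ for $y,v\in W$ and $g\in G$}.
\end{equation}
Indeed, we may assume that $v\in{\rm int}\,W$. If $gy\not\in W$, then reflecting $gy$ through a wall separating it from $W$ increases its product with $v$, so the maximum over the orbit is attained at $y$. In particular, any invariant convex body $K$ satisfies
\begin{equation}
\label{KcapW}
K\cap W=\{y\in W:\,\langle y,v\rangle\leq h_K(v)\mbox{ for all }v\in W\}.
\end{equation}

Given an invariant convex body $K$ with $V(K)=1$, the following notation is used throughout. Let $z$ be a uniform random point of $K\cap W$, and let $x\in\partial K$ lie on the ray from $o$ through $z$. Almost surely, $x\in{\rm int}\,W$ and $K$ has a unique exterior unit normal $u$ at $x$. If $gu\in W$ for $g\in G$, then $\langle x,gu\rangle\geq\langle x,u\rangle=h_K(gu)$ by \eqref{chamber}, so $gu$ is also a normal at $x$. Hence $u\in W$. Since $V_K$ measures the volume of the cone over the boundary points with prescribed normals, we have
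\begin{equation}
\label{law}
\E f(u)=\int_{S^{n-1}}f\,dV_K\mbox{ \ for any bounded invariant Borel function $f$}.
\end{equation}

Condition \eqref{cond} enters the argument only through (ii) below.

\begin{lemma}
\label{spread}
Let $\emptyset\neq I\subset\{1,\ldots,n\}$, and let $N$ be the sum of those $L_j$ that contain some $w_i$ with $i\in I$.
\begin{description}
\item[(i)] If $v\in W$, then $\max_{i\in I}\langle w_i,v\rangle\geq n^{-\frac32}\|v|N\|$. In particular, $\langle w_i,v\rangle\geq 0$ for every $i$.
\item[(ii)] If $V_K$ satisfies \eqref{cond} with $\delta,\tau\in(0,1]$, then
$$
\Prob\left(\max_{i\in I}\langle w_i,u\rangle<\frac{\delta}{n^2}\right)\leq(1-\tau)\cdot\frac{n-|I|}{n}.
$$
\end{description}
\end{lemma}
\proof Let $w_i\in L_j$, and put $M=\langle w_i,v\rangle$ and $\ell=\|v|L_j\|$. The numbers $t_g=\langle gw_i,v\rangle$, $g\in G$, lie in $[-\ell,M]$ by \eqref{chamber}. Their mean is zero as $\sum_g gw_i$ is a fixed vector. Their mean square is $\ell^2/{\rm dim}\,L_j$, because
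\begin{equation}
\label{isotropic}
\frac1{|G|}\sum_{g\in G}gw\otimes gw=\frac{{\rm Id}_{L_j}}{{\rm dim}\,L_j}
\mbox{ \ for $w\in L_j\cap S^{n-1}$},
\end{equation}
the left hand side being a symmetric operator on $L_j$ of trace one whose eigenspaces are invariant. Averaging $(M-t_g)(\ell+t_g)\geq 0$ gives $M\geq \ell/n$. This yields (i), since $\|v|L_j\|\geq\|v|N\|/\sqrt{n}$ for some $L_j\subset N$.

By (i), the event in (ii) implies $\|u|N\|<\delta/\sqrt{2}$, which is impossible if $N=\R^n$. Otherwise, the distance of $u$ from $N^\bot\cap S^{n-1}$ is at most $\sqrt{2}\,\|u|N\|<\delta$. As ${\rm dim}\,N^\bot\leq n-|I|$, we conclude (ii) from \eqref{cond} and \eqref{law}.
\proofbox

\section{On the Logarithmic Minkowski inequality}
\label{seclogM}

We need two classical inequalities for non-empty convex sets $A,B\subset\R^n$ and $t\in(0,1)$ (see \cite[Section~7.1]{Sch14}). The Brunn-Minkowski inequality states that
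$$
V((1-t)A+tB)^{\frac1n}\geq(1-t)V(A)^{\frac1n}+tV(B)^{\frac1n}.
$$
The Pr\'ekopa-Leindler inequality yields that if $l$ is an affine function, then
\begin{equation}
\label{PL}
\int_{(1-t)A+tB}e^l\geq\left(\int_Ae^l\right)^{1-t}\left(\int_Be^l\right)^{t}.
\end{equation}
If $A$ and $B$ lie in parallel hyperplanes, then \eqref{PL} also holds for the $(n-1)$-dimensional integrals.

In this section, $K$ and $C$ are invariant convex bodies with $V(K)=V(C)=1$, and
$$
D=D(K,C)=\int_{S^{n-1}}\log\frac{h_C}{h_K}\,dV_K.
$$
The map $\Phi(y)=\sum_{i=1}^ne^{y_i}w_i$ is a diffeomorphism of $\R^n$ onto ${\rm int}\,W$, and $\Phi(y+s{\bf 1})=e^s\Phi(y)$ for ${\bf 1}=(1,\ldots,1)$. The density of the measure $\nu(A)=|G|\cdot V(\Phi(A))$ is a constant multiple of $e^{y_1+\ldots+y_n}$. We set
$$
X=\Phi^{-1}(K),\qquad Y=\Phi^{-1}(C),\qquad Z_t=(1-t)X+tY,
$$
and hence $\nu(X)=\nu(Y)=1$.

According to \eqref{KcapW}, $X$ is defined by the inequalities $\sum_i\langle w_i,v\rangle e^{y_i}\leq h_K(v)$, $v\in W$, whose coefficients are non-negative. Thus $X$ is closed and convex, and decreasing a coordinate does not lead out of $X$. In addition, the coordinates are bounded above on $X$. The same holds for $Y$. Consequently, $h_X$ and $h_Y$ are bounded on the simplex
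$$
\Delta=\{q\in\R^n:\,q_1,\ldots,q_n\geq 0\mbox{ and }q_1+\ldots+q_n=1\},
$$
and inclusions between translates of $X$ and $Y$ can be checked by comparing support functions on $\Delta$. We are going to estimate
$$
\varphi=h_Y-h_X\mbox{ \ on $\Delta$}.
$$

For the random pair $x,u$ associated to $K$ in Section~\ref{secchamber}, we write $x=\sum_ix_iw_i=\Phi(\xi)$, and define the random point $p\in\Delta$ by
$$
p_i=\frac{x_i\langle w_i,u\rangle}{h_K(u)},\qquad i=1,\ldots,n.
$$
Jensen's inequality shows that if $y\in Y$, then
\begin{equation}
\label{Jensen}
\langle y-\xi,p\rangle\leq\log\sum_{i=1}^np_ie^{y_i-\xi_i}
=\log\frac{\langle\Phi(y),u\rangle}{h_K(u)}\leq\log\frac{h_C(u)}{h_K(u)}.
\end{equation}
The next lemma contains the Logarithmic Minkowski inequality $D\geq 0$ of \cite{BoK}.

\begin{lemma}
\label{variation}
We have $0\leq\frac2n\log\nu(Z_{1/2})\leq\E\varphi(p)\leq D$.
\end{lemma}
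\proof As $\xi\in X$, the case $C=K$ of \eqref{Jensen} gives $h_X(p)=\langle\xi,p\rangle$. Now \eqref{Jensen} yields $\varphi(p)\leq\log\frac{h_C(u)}{h_K(u)}$, and hence $\E\varphi(p)\leq D$ by \eqref{law}.

If $e^sx\in\Phi(Z_t)$, then $\xi+s{\bf 1}\in Z_t$, and taking the product with $p$ gives $s\leq t\varphi(p)$. Therefore, integration in polar coordinates shows that $\nu(Z_t)\leq\E e^{nt\varphi(p)}$. On the other hand, $\log\nu(Z_t)$ is concave on $[0,1]$ by \eqref{PL}, and vanishes at the endpoints. For $t\in(0,\frac12]$, we deduce that
$$
0\leq 2\log\nu(Z_{1/2})\leq\frac1t\log\nu(Z_t)\leq\frac1t\log\E e^{nt\varphi(p)},
$$
and the right hand side tends to $n\,\E\varphi(p)$ as $t\to 0$.
\proofbox

The core of the argument is that $\varphi$ is almost linear.

\begin{prop}
\label{linear}
If $a=\int_Yy\,d\nu(y)-\int_Xy\,d\nu(y)$, then
$$
|\varphi(q)-\langle a,q\rangle|\leq 2n^2D^{\frac1{n+1}}\mbox{ \ for all $q\in\Delta$}.
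$$
\end{prop}
\proof The barycenters exist since $X$ and $Y$ lie in a translate of the negative orthant. We fix $q\in\Delta$ and put $Z=Z_{1/2}$. For $A=X,Y,Z$, let $f_A$ be the density of the image of $\nu|_A$ under $\langle\cdot,q\rangle$, obtained by integrating over hyperplane sections. By \eqref{PL}, these functions are log-concave, and
$$
f_Z\left(\frac{s+t}2\right)\geq\sqrt{f_X(s)f_Y(t)}.
$$
The probability density $f_X$ is positive, and hence continuous, on $(-\infty,h_X(q))$. Therefore the quantile function $\alpha$ given by $\int_{-\infty}^{\alpha(\theta)}f_X=\theta$ is a $C^1$ bijection from $(0,1)$ onto this half-line, and $\alpha'=1/f_X(\alpha)$. Moreover,
\begin{equation}
\label{support}
h_X(q)-\int_X\langle y,q\rangle\,d\nu(y)=\int_0^1\big(h_X(q)-\alpha(\theta)\big)\,d\theta
=\int_0^1\theta\,\alpha'(\theta)\,d\theta.
\end{equation}

We claim that
\begin{equation}
\label{quantile}
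\theta\,\alpha'(\theta)\leq(1-\theta)^{\frac1n-1}\mbox{ \ for $\theta\in(0,1)$}.
\end{equation}
The geometric mean $\sum_it_iw_i\mapsto\prod_it_i^{q_i}$ is concave on ${\rm int}\,W$, and its value at $\Phi(y)$ is $e^{\langle y,q\rangle}$. The Brunn-Minkowski inequality for its superlevel sets in $K\cap{\rm int}\,W$ shows that the decreasing function
$$
s\mapsto\nu\big(\{y\in X:\,e^{\langle y,q\rangle}\geq s\}\big)^{\frac1n},\qquad 0<s<e^{h_X(q)},
$$
is concave. Thus its inverse $F(t)=e^{\alpha(1-t^n)}$ is concave and positive on $(0,1)$, which implies $F(t)+(1-t)F'(t)\geq 0$; namely,
$$
n(1-t)\cdot\alpha'(1-t^n)\leq t^{1-n}.
$$
We conclude \eqref{quantile} by taking $\theta=1-t^n\leq n(1-t)$.

Next let $\beta$ be the quantile function of $f_Y$, which satisfies the analogues of \eqref{support} and \eqref{quantile}, and let $\zeta=\frac{\beta'-\alpha'}{\beta'+\alpha'}\in(-1,1)$. We have
$$
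\nu(Z)\geq\int_0^1f_Z\left(\frac{\alpha+\beta}2\right)\frac{\alpha'+\beta'}2
\geq\int_0^1\frac{\alpha'+\beta'}{2\sqrt{\alpha'\beta'}}
=\int_0^1\frac1{\sqrt{1-\zeta^2}}\geq\int_0^1e^{\zeta^2/2}.
$$
Jensen's inequality and Lemma~\ref{variation} yield
$$
\int_0^1|\zeta|^{n+1}\leq\int_0^1\zeta^2\leq 2\log\nu(Z)\leq nD.
$$
Using first \eqref{support}, then \eqref{quantile}, and finally the H\"older inequality, we obtain
\begin{align*}
|\varphi(q)-\langle a,q\rangle|
&=\left|\int_0^1\theta\,(\beta'-\alpha')\,d\theta\right|
\leq 2\int_0^1|\zeta|\,(1-\theta)^{\frac1n-1}\,d\theta\\
&\leq 2(nD)^{\frac1{n+1}}\left(\int_0^1(1-\theta)^{\frac1{n^2}-1}\,d\theta\right)^{\frac n{n+1}}
=2n^{\frac{2n+1}{n+1}}D^{\frac1{n+1}},
\end{align*}
proving Proposition~\ref{linear}.
\proofbox

\section{Bounding the inradius and the circumradius}
\label{secradii}

\begin{prop}
\label{radii}
Let $\delta,\tau,r_0,R_0$ be as in Theorem~\ref{main}. If $K$ is an invariant convex body with $V(K)=1$ and $V_K$ satisfies \eqref{cond}, then $r_0\leq h_K\leq R_0$ on $S^{n-1}$.
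\end{prop}
\proof First let $G$ be reducible. We define $\varrho$ by $V(\varrho B^n)=1$, and comparison with the unit cube gives $\frac12\leq\varrho\leq\frac{\sqrt{n}}2$. Let $\lambda_i>0$ satisfy $\frac{\varrho\lambda_i}n\,w_i\in\partial K$, where we may assume that $\lambda_1\leq\ldots\leq\lambda_n$. By \eqref{KcapW}, the parallelotope $P=\sum_i[o,\frac{\varrho\lambda_i}n\,w_i]$ contains $K\cap W$. Together with Lemma~\ref{spread} (i), this yields
\begin{equation}
\label{hlambda}
n^{-\frac52}\varrho\lambda_1\leq h_K\leq\varrho\lambda_n\mbox{ \ on $S^{n-1}$}.
\end{equation}
In addition, $V(P)\geq V(K\cap W)=V(\varrho B^n\cap W)\geq V({\rm conv}\{o,\varrho w_1,\ldots,\varrho w_n\})$, and hence $\lambda_1\cdots\lambda_n\geq n^n/n!\geq 1$.

Let $k$ be the largest index with $\langle w_k,u\rangle\geq\delta/n^2$. According to Lemma~\ref{spread}, this random index exists, and $\Prob(k\leq j)\leq(1-\tau)\frac jn$ for $j<n$. We have $h_K(u)\geq\varrho\lambda_k\delta/n^3$, while $D(K,\varrho B^n)\geq 0$ says that $\E\log h_K(u)\leq\log\varrho$. It follows that
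\begin{align*}
\log\frac{n^3}{\delta}\geq\E\log\lambda_k
&=\log\lambda_n-\sum_{j=1}^{n-1}\Prob(k\leq j)\log\frac{\lambda_{j+1}}{\lambda_j}\\
&\geq\tau\log\lambda_n+\frac{1-\tau}n\sum_{j=1}^n\log\lambda_j\geq\tau\log\lambda_n.
\end{align*}
As $\tau<\frac12$, we deduce that $\lambda_n\leq n^{-6}R_0$, and in turn $\lambda_1\geq\lambda_n^{1-n}\geq n^{6n-6}R_0^{1-n}$. Since $r_0=5^{-n}n^{\frac n2}R_0^{1-n}$, both bounds follow from \eqref{hlambda}.

Now let $G$ be irreducible, and let $y\in K$ have maximal norm $R$. By \eqref{isotropic}, for any $d$-dimensional subspace, some point of the orbit of $y$ has a projection to it of length at least $R\sqrt{d/n}$. Applying this successively to the orthogonal complement of the points already chosen, we find $n$ points of the orbit that span with $o$ a simplex of volume at least $\frac{R^n}{n!}\sqrt{n!/n^n}\geq(R/n)^n$. Therefore $R\leq n$.

The ellipsoid of maximal volume in $K$ is invariant, so it is a ball $rB^n$. According to Ball \cite{Bal91}, a convex body whose maximal ellipsoid is $rB^n$ has at most the volume of the regular simplex circumscribed about $rB^n$. Thus $n!\geq\sqrt{2\pi n}\,(n/e)^n$ gives
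$$
1\leq\frac{n^{\frac n2}(n+1)^{\frac{n+1}2}}{n!}\cdot r^n\leq\frac{2n^{n+\frac12}}{n!}\cdot r^n\leq(er)^n,
$$
completing the proof of Proposition~\ref{radii}.
\proofbox

\section{Proof of Theorem~\ref{main}}
\label{secproof}

We first estimate the distance of the two bodies in terms of $D(K,C)$.

\begin{theo}
\label{deficit}
Let $K$ and $C$ be invariant convex bodies of volume one with $0<r\leq h_K,h_C\leq R$ on $S^{n-1}$. If $V_K$ satisfies \eqref{cond} with $\delta,\tau\in(0,1]$, then
$$
\|h_K-h_C\|_\infty\leq 24n^4R\cdot\varepsilon\mbox{ \ \ where \ \ }
\varepsilon=\frac1\tau\sqrt{\frac{R}{\delta r}}\cdot D(K,C)^{\frac1{2n+2}}.
$$
\end{theo}
\proof We keep the notation of Section~\ref{seclogM}, and set $\eta=2n^2D^{\frac1{n+1}}$. Since $\|h_K-h_C\|_\infty\leq R$, we may assume that $24n^4\varepsilon<1$. In this case, $D<1$ and $D\leq\eta\leq 2n^2\varepsilon$.

Proposition~\ref{linear} gives $X+a-\eta{\bf 1}\subset Y$. Choosing $y=\xi+a-\eta{\bf 1}$ in \eqref{Jensen}, we obtain $\E\log\sum_kp_ke^{a_k}\leq D+\eta$. In addition, $\E\langle a,p\rangle\geq\E\varphi(p)-\eta\geq-\eta$ by Proposition~\ref{linear} and Lemma~\ref{variation}. Therefore
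\begin{equation}
\label{Jupper}
\E J\leq 3\eta\mbox{ \ \ for \ \ }J=\log\sum_{k=1}^np_ke^{a_k}-\langle a,p\rangle\geq 0.
\end{equation}

To bound $J$ from below, let $\omega=\max_ia_i-\min_ia_i$ and $s=\min\{1,\frac{\omega}n\}$. Cutting the ordered numbers $a_i$ at their largest gap, we split $\{1,\ldots,n\}$ into non-empty sets $I$ and $I'$ such that $a_i-a_j\geq s$ for $i\in I$ and $j\in I'$. We claim that with probability at least $\frac\tau2$,
\begin{equation}
\label{event}
\mbox{there exist $i\in I$ and $j\in I'$ with \ }p_i,p_j\geq\kappa=\frac{\tau\delta r}{2n^4R}.
\end{equation}
The bounds of Lemma~\ref{spread} (ii) for $I$ and $I'$ add up to $1-\tau$. Hence with probability at least $\tau$, we have $\langle w_i,u\rangle,\langle w_j,u\rangle\geq\delta/n^2$ for some $i\in I$ and $j\in I'$. On the other hand, $z_0=\frac rn\sum_kw_k$ lies in $K\cap W$, so $z$ falls into the subset $\frac{\tau}{2n}\,z_0+(1-\frac\tau{2n})(K\cap W)$ of $K\cap W$ with probability $(1-\frac\tau{2n})^n\geq 1-\frac\tau2$. When it does, $x_k\geq\frac{\tau r}{2n^2}$ for every $k$, because $x=tz$ with $t\geq 1$. On the intersection of these two events, \eqref{event} holds by the definition of $p$, proving the claim.

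The non-negative function $\psi(t)=e^t-1-t$ satisfies $\psi(t)\geq\frac{s^2}8-\frac{s^3}{48}\geq\frac{s^2}{10}$ for $|t|\geq\frac s2$. If \eqref{event} holds, then one of $a_i$ and $a_j$ differs from $\langle a,p\rangle$ by at least $\frac s2$, and hence
$$
J=\log\left(1+\sum_{k=1}^np_k\,\psi\big(a_k-\langle a,p\rangle\big)\right)
\geq\log\left(1+\frac{\kappa s^2}{10}\right)\geq\frac{\kappa s^2}{20}.
$$
Now \eqref{Jupper} yields $\frac\tau2\cdot\frac{\kappa s^2}{20}\leq 3\eta$, or equivalently, $s^2\leq 480n^6\varepsilon^2$. Thus $s\leq 22n^3\varepsilon<1$, and so $\omega=ns\leq 22n^4\varepsilon$.

By Proposition~\ref{linear}, any two values of $\varphi$ on $\Delta$ differ by at most $\omega+2\eta$. As $0\leq\E\varphi(p)\leq D\leq\eta$, we conclude that
$$
|\varphi|\leq\omega+3\eta\leq\sigma\mbox{ \ on $\Delta$, where }\sigma=24n^4\varepsilon.
$$
This means that $X-\sigma{\bf 1}\subset Y$ and $Y-\sigma{\bf 1}\subset X$. By invariance, $e^{-\sigma}K\subset C$ and $e^{-\sigma}C\subset K$; therefore, $\|h_K-h_C\|_\infty\leq(1-e^{-\sigma})R\leq\sigma R$.
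\proofbox

\noindent{\bf Proof of Theorem~\ref{main} }
Let $K$ and $C$ be the invariant convex bodies with $h_K=h_1$ and $h_C=h_2$. They have volume one, and \eqref{main-radii} is Proposition~\ref{radii}. In particular, $h_K$ and $h_C$ are $R_0$-Lipschitz, and $\log\frac{h_C}{h_K}$ is $\frac{2R_0}{r_0}$-Lipschitz on $S^{n-1}$. Since $D(C,K)\geq 0$ by Lemma~\ref{variation}, we have
$$
D(K,C)\leq D(K,C)+D(C,K)=\int_{S^{n-1}}\log\frac{h_C}{h_K}\,d(\mu_1-\mu_2)
\leq\frac{2R_0}{r_0}\cdot d_W(\mu_1,\mu_2).
$$
Theorem~\ref{deficit} and $(2R_0/r_0)^{\frac1{2n+2}}\leq 2^{\frac16}\sqrt{R_0/r_0}$ lead to
$$
\|h_1-h_2\|_\infty\leq\gamma\cdot d_W(\mu_1,\mu_2)^{\frac1{2n+2}}
\mbox{ \ \ for \ \ }\gamma=\frac{27n^4R_0^2}{\tau\sqrt{\delta}\,r_0}.
$$
If $G$ is irreducible, then \eqref{cond} is void, so we may apply Theorem~\ref{deficit} with $\delta=\tau=1$, and $\gamma=27e\,n^6\leq 74n^6$. If $G$ is reducible, then
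$$
\gamma=\frac{27n^4\,5^n}{\tau\sqrt{\delta}\,n^{\frac n2}}\left(\frac{n^6}{\delta}\right)^{\frac{n+1}\tau}
\leq\frac{c^n}{\tau}\cdot\delta^{\frac{-3n}\tau}n^{\frac{12n}\tau}
$$
for an absolute constant $c>1$. This verifies \eqref{main-stab}, and in turn Theorem~\ref{main}.
\proofbox

\end{document}
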